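# The spectrum of a sparse random matrix at the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n\times n$ matrix with independent Bernoulli($p$) entries in the critical window $np=1+O(n^{-1/3})$, which contains the case $p=1/n$ left open by Coste. We show that there are of order $n^{1/3}$ nonzero eigenvalues, all at distance of order at most $n^{-1/3}$ from the unit circle. On this scale, the spectrum and its empirical measure converge in distribution to explicit random limits, and the characteristic polynomial converges locally to a random entire function. There is no spectral gap, and none appears as long as $n(np-1)^3=o(\log n/\log\log n)$. The limit theorems extend to the non-backtracking matrix of the critical Erdős–Rényi graph.

## 1 Introduction

### 1.1 Eigenvalues of sparse non-Hermitian matrices

The basic model of a sparse non-Hermitian random matrix is the $n\times n$ matrix $A_n$ with independent Bernoulli($p$) entries. It is the adjacency matrix of a random digraph $D_n$, with loops allowed. Its eigenvalues $\mu_1,\dots,\mu_n$, ordered by decreasing modulus, behave very differently according to the mean degree $d=np$.

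For the bulk of the spectrum, Rudelson and Tikhomirov [RT] prove the circular law when $d\to\infty$. Sah, Sahasrabudhe and Sawhney [SSS] prove that the empirical spectral measure converges for every fixed $d$. For $d\le1$ the limit is $\delta_0$, and says nothing about the nonzero eigenvalues.

For the extreme eigenvalues and fixed $d>1$, Bordenave, Coste and Nadakuditi [BCN] and Coste [C] show that $\mu_1\to d$, with the Ramanujan-type bound $|\mu_2|\le\sqrt d+o(1)$. Coste and Zhu [CZ] prove the matching lower bound. For fixed $d<1$, the nonzero eigenvalues are roots of unity with high probability, and [C] gives their limiting law. See Han [H] for weighted entries.

At $d=1$, the conclusion of [C, Theorem 2.6] is only that $|\mu_1|\le1+o(1)$. Coste leaves this case open, and reports simulations showing a ring of eigenvalues close to, but not on, the unit circle, together with some smaller nonzero ones. Other simulations appear in [MNR]. The geometry of $D_n$ at this point is known from the work of Łuczak and Seierstad [ŁS], Goldschmidt and Stephenson [GS], and Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [D+].

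Our aim is to describe the spectrum at the phase transition.

- We determine the limit of the nonzero spectrum throughout the critical window, both as a measure and as a set. The ring is confirmed, while the smaller eigenvalues disappear in the limit.
- We obtain the limit of the characteristic polynomial on the scale of the eigenvalue spacing. Limits of this kind are known for Haar unitary matrices [CNN] and for permutation matrices [B].
- We show that the Ramanujan-type bound fails in the window, and still fails for some time after the giant strong component has emerged.

#### Notations

We put $N=n^{1/3}$ and $\gamma_n=N(np-1)$. The unit circle is $\mathbb T$, and $du$ is the Haar probability measure on any power of $\mathbb T$. For vectors indexed by a finite set $E$, we write $|x|=\sum_e x_e$, $z^\ell=(z^{\ell_e})_e$ and $u\,\mathrm e^{-zx}=(u_e\mathrm e^{-zx_e})_e$. The distance from $t$ to $\mathbb Z$ is $\|t\|$. Eigenvalues and zeros are counted with multiplicity, and $\Rightarrow$ denotes convergence in distribution.

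### 1.2 Main results and plan of the paper

A **component** is a strongly connected component of $D_n$ with at least one arc. A **kernel** is either the single loop $\circ$, or a finite strongly connected directed multigraph whose vertices all have total degree at least 3. Every component is obtained from a kernel $K$ by replacing each arc $e\in E_K$ with a directed path of $\ell_e\ge1$ arcs. We then say that it has **type** $(K,\ell)$.

The critical window is the regime
$$\gamma_n\longrightarrow\lambda\in\mathbb R.\tag{1}$$
There, the pairs $(K,\ell/N)$ converge in distribution to a random countable collection $\Pi$ of pairs $(K,x)$, with $x\in(0,\infty)^{E_K}$ [GS]. Proposition 6 describes its law.

For $w\in\mathbb C^{E_K}$, let $W_K(w)$ be the matrix indexed by the vertices of $K$ whose $(i,j)$ entry is $\sum_{e:i\to j}w_e$. Set
$$F_K(w)=\det(I-W_K(w)),\qquad R_{K,x}(\sigma)=\int_{\mathbb T^{E_K}}\log|F_K(u\,\mathrm e^{-\sigma x})|\,du,\qquad \nu=\sum_{(K,x)\in\Pi}R_{K,x}'',$$
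where $\sigma\in\mathbb R$ and derivatives are in the sense of distributions. We study the measure
$$\nu_n=\frac1N\sum_{j:\,\mu_j\ne0}\delta_{(N\log|\mu_j|,\ \mu_j/|\mu_j|)}$$
on $\mathbb R\times\mathbb T$, and the function
$$\xi_{n,\alpha}(z)=\frac{q_n(\mathrm e^{-2\pi i\alpha-z/N})}{q_n(\mathrm e^{-2\pi i\alpha})},\qquad q_n(z)=\det(I-zA_n).$$
A real number $\alpha$ is of **finite type** if $\|\alpha k\|\ge ck^{-\beta}$ for some $c>0$, $\beta\ge1$ and all integers $k\ge1$. This holds for almost every $\alpha$.

**Theorem 1.** *Assume (1).*

*(i) Almost surely, $\nu$ is a finite nonzero positive measure with compact support. Moreover,*
$$(\nu_n,\ \operatorname{supp}\nu_n)\ \Rightarrow\ (\nu\otimes du,\ \operatorname{supp}\nu\times\mathbb T),$$
*for the weak topology on finite measures and the Hausdorff distance on compact sets.*

*(ii) Let $\alpha$ be of finite type. Attach to each $(K,x)\in\Pi$ an independent uniform point $u\in\mathbb T^{E_K}$. Then $\xi_{n,\alpha}$ is well defined with probability tending to one, and*
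$$\xi_{n,\alpha}(z)\ \Rightarrow\ \xi_\infty(z)=\prod_{(K,x,u)}\frac{F_K(u\,\mathrm e^{-zx})}{F_K(u)}$$
*for the topology of uniform convergence on compact subsets of $\mathbb C$.*

**Corollary 2.** *Assume (1). Let $J_n$ be the number of nonzero eigenvalues, and let $1\le k_n=o(N)$. Write $h_-$ and $h_+$ for the minimum and maximum of $\operatorname{supp}\nu$. Then*
$$\Big(\frac{J_n}N,\ N(|\mu_1|-1),\ N(|\mu_{k_n}|-1),\ N(|\mu_{J_n}|-1)\Big)\ \Rightarrow\ \big(\nu(\mathbb R),\,h_+,\,h_+,\,h_-\big).$$

*Remark.* By Hurwitz's theorem, (ii) gives the local eigenvalue statistics: the points $z$ such that $\mathrm e^{2\pi i\alpha+z/N}$ is an eigenvalue converge in distribution to the zeros of $\xi_\infty$.

We shall see that $h_+>0$ with positive probability. On this event, Corollary 2 rules out any bound $|\mu_2|\le|\mu_1|^{1-\eta}$ with fixed $\eta>0$. The same phenomenon occurs above the window.

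**Theorem 3.** *Assume that $\gamma_n\to\infty$ and $\gamma_n^3\log\gamma_n=o(\log n)$. Fix $\eta\in(0,1)$. With probability tending to one, $|\mu_1|>1$ and at least $n^{1/3-o(1)}$ eigenvalues have modulus larger than $|\mu_1|^{1-\eta}$.*

*Remark.* We do not prove a converse. The point at which the Ramanujan-type bound starts to hold remains to be determined.

Section 2 describes the components, jointly with the phases $\mathrm e^{-2\pi i\alpha\ell_e}$. Section 3 proves the two parts of Theorem 1, and Section 4 examines the measure $\nu$. Section 5 proves Theorem 3 and treats non-backtracking matrices.

## 2 Generating the components

We fix one kernel in each isomorphism class. The **excess** $r_K$ is the number of arcs of $K$ minus its number of vertices. A kernel $K\ne\circ$ has at most $2r_K$ vertices and $3r_K$ arcs. Equality holds exactly when all total degrees are 3, and $K$ is then called **cubic**.

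Types are defined in the same way for all strongly connected subgraphs with at least one arc. The vector $\ell$ depends on an identification with $K$, which we choose uniformly among the $|\mathrm{Aut}\,K|$ possibilities. Put $a(K,\ell)=|\mathrm{Aut}\,K|$ if $K\neq\circ$, and $a(\circ,\ell)=\ell$.

**Lemma 4.** *We have $q_n(z)=\prod F_K(z^\ell)$, where the product runs over the components. Moreover,*
$$F_K(w)=\sum_S(-1)^{c(S)}\prod_{e\in S}w_e,\tag{2}$$
*where $S$ runs over the unions of vertex-disjoint cycles of $K$, and $c(S)$ is the number of these cycles.*

*Proof.* For a digraph with weighted arcs and weight matrix $W$, the identity $-\log\det(I-W)=\sum_j\operatorname{tr}(W^j)/j$ gives the formal product $\det(I-W)=\prod_c(1-w(c))$. Here $c$ runs over primitive closed walks up to rotation, and $w(c)$ is the product of the weights along $c$. Each such walk in $D_n$ stays in one component, and corresponds to one such walk in its kernel. This proves the first claim. The second is the Leibniz formula. ∎

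We use two known facts. They are stated in the literature for digraphs without loops, but loops do not change the vertex sets of the strongly connected components.

- **(F1)** Under (1), the largest component has $O_{\mathbb P}(N)$ vertices [GS].
- **(F2)** If $\gamma_n\to\infty$ and $\gamma_n=o(N)$, the largest component has $(4+o_{\mathbb P}(1))\gamma_n^2N$ vertices, and the second largest has $O_{\mathbb P}(N/\gamma_n)$ vertices [ŁS].

**Lemma 5.** *(a) The expected number of subgraphs of $D_n$ of type $(K,\ell)$ is at most $n^{-r_K}(np)^{|\ell|}/a(K,\ell)$.*

*(b) Let $M,r\ge1$ be integers and $L=M+2r$. The probability that some component has at most $M$ vertices and excess at least $r$ is at most*
$$2r\,\mathrm e^{4r}\,\frac{(L^3/n)^r}{(2r)!}\,\max(1,np)^L.$$

*Proof.* The subdivision of $K$ with lengths $\ell$ has $|\ell|-r_K$ vertices and $|\ell|$ arcs. An embedding of it into $D_n$ is the same as a subgraph together with an identification (a marked vertex, if $K=\circ$). This gives (a).

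A strongly connected digraph is built from a cycle by adding ears, each of which raises the excess by one. A component as in (b) therefore contains a strongly connected subgraph of excess exactly $r$ with at most $L$ arcs. Its kernel has $v\le2r$ vertices and $m=v+r$ arcs.

By labelling vertices and arcs, we see that the sum of $1/|\mathrm{Aut}\,K|$ over the kernels with these parameters is at most $v^{2m}/(v!\,m!)$. There are $\binom Lm\le L^m/m!$ choices for $\ell$. Now apply (a), use $v^m/m!\le\mathrm e^{2r}$ and $L^v/v!\le L^{2r}/(2r)!$, and sum over $v$. ∎

The convergence in [GS] determines the lengths up to $o(N)$, which gives no information on the phases. We therefore compute the probability of prescribed integer lengths.

Let $\mathcal X$ be the disjoint union of the spaces $\{K\}\times(0,\infty)^{E_K}$. Define a measure $\kappa$ on $\mathcal X$ by
$$\kappa=\mathrm e^{\lambda x}\,\frac{dx}x\ \text{ for }K=\circ,\qquad \kappa=\frac{\mathrm e^{\lambda|x|}\,dx}{|\mathrm{Aut}\,K|}\ \text{ for cubic }K,$$
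and $\kappa=0$ for the other kernels. Let $\mathcal B(s)=B(s)+\lambda s-s^2/2$, where $B$ is a standard Brownian motion, and let $\tau(t)$ be the first time that $\mathcal B$ hits $-t$. For $t_1,\dots,t_k>0$, write $t_I=\sum_{i\in I}t_i$ and set
$$Q(t_1,\dots,t_k)=\sum_{(I_1,\dots,I_s)}(-1)^{k-s}\,\mathbb E\exp\Big(-\sum_{b=1}^s t_{I_b}\,\tau(t_{I_1}+\dots+t_{I_b})\Big),$$
where the sum is over ordered partitions of $\{1,\dots,k\}$ into nonempty blocks.

**Proposition 6.** *Assume (1), and let $\alpha$ be irrational. The point process of the triples $(K,\ell/N,\mathrm e^{-2\pi i\alpha\ell})$ converges in distribution, for the vague topology, to $\Pi$ with independent uniform marks. The $k$-th factorial moment measure of $\Pi$ is $Q(|x_1|,\dots,|x_k|)\,\kappa^{\otimes k}$, and $0\le Q\le1$.*

*Proof.* Fix kernels $K_1,\dots,K_k$ and integer vectors $\ell_i$ with $\ell_i/N\to x_i\in(0,\infty)^{E_{K_i}}$. Put $m_i=|\ell_i|-r_{K_i}$ and $M=\sum m_i$. Take disjoint vertex sets $V_i$ of sizes $m_i$, and let $V_0$ be the set of remaining vertices.

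Write $i\rightsquigarrow j$ if some directed walk of positive length goes from $V_i$ to $V_j$ with all its inner vertices in $V_0$, excluding single arcs inside one $V_i$. Let $Q_n$ be the probability that this relation on $\{1,\dots,k\}$ has no cycle or loop. If each $V_i$ induces a strongly connected digraph, this event says exactly that the $V_i$ are components. It is independent of the arcs inside the $V_i$.

For large $n$, the expected number of ordered $k$-tuples of distinct components of the given types is thus
$$\frac{n!}{(n-M)!}\,Q_n\prod_i\frac{p^{|\ell_i|}(1-p)^{m_i^2-|\ell_i|}}{a(K_i,\ell_i)}=(1+o(1))\,Q_n\prod_i\frac{N^{-3r_{K_i}}\,\mathrm e^{\lambda|x_i|}}{a(K_i,\ell_i)},\tag{3}$$
since $M^2/n\to0$. We claim that $Q_n\to Q(|x_1|,\dots,|x_k|)$.

We use inclusion–exclusion over sinks, as in the enumeration of acyclic digraphs [Ro]. A nonempty acyclic relation has a sink, and removing sinks neither creates nor destroys cycles. So the indicator $\chi$ of acyclicity satisfies $\chi(\mathcal R)=\sum_I(-1)^{|I|-1}\chi(\mathcal R\setminus I)$, summed over nonempty sets $I$ of sinks. Iterating gives
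$$Q_n=\sum_{(I_1,\dots,I_s)}(-1)^{k-s}\,\mathbb P\big(\text{no }i\rightsquigarrow j\text{ with }i\in I_a,\ j\in I_b,\ a\le b\big).\tag{4}$$

Fix an ordered partition and put $U_b=\bigcup_{i\in I_b}V_i$. Let $O_b$ be the set of vertices of $V_0$ reachable from $U_1\cup\dots\cup U_b$ through $V_0$. The event in (4) forbids $O(M^2)$ arcs between the sets $V_1,\dots,V_k$, and all arcs from $O_b$ to $U_b$. The sets $O_b$ depend only on arcs with head in $V_0$. The probability in (4) is therefore
$$(1+o(1))\,\mathbb E\prod_b(1-p)^{|U_b||O_b|}.\tag{5}$$

To find the sets $O_b$, process the vertices one at a time: first $U_1$ and all vertices discovered from it, then $U_2$, and so on. At each step, reveal the arcs from the current vertex to the undiscovered vertices of $V_0$. Let $Y(j)$ be the number of vertices discovered after $j$ steps. Stage $b$ ends at the first $j$ with $j-Y(j)=|U_1|+\dots+|U_b|$, and $|O_b|=j-O(N)$ at that time.

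Given the past, the increment of $Y$ is binomial with parameters $n-M-Y(j)$ and $p$. Extend $Y$ to all times by this rule. Uniformly for $j=O(N^2)$, we have $Y(j)=j+o_{\mathbb P}(N^2)$. The increment thus has conditional mean $1+\lambda/N-j/n+o_{\mathbb P}(1/N)$, conditional variance $1+o_{\mathbb P}(1)$, and bounded third moment. As in [A, M], the martingale central limit theorem gives
$$N^{-1}\big(Y(\lfloor sN^2\rfloor)-sN^2\big)\Rightarrow\mathcal B(s),$$
locally uniformly in $s$.

Almost surely, $\mathcal B$ reaches any given negative level and goes below it immediately afterwards. Hence the hitting times converge too, and $|O_b|/N^2\Rightarrow\tau(t_{I_1}+\dots+t_{I_b})$ jointly in $b$, with $t_i=|x_i|$. Inserting this in (5) proves the claim.

The claim holds along every sequence $\ell_i/N\to x_i$. So $Q$ is continuous, takes values in $[0,1]$, and the convergence is uniform on compact sets. By Weyl's equidistribution theorem, every continuous compactly supported $g$ on $(0,\infty)^D\times\mathbb T^D$ satisfies
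$$N^{-D}\sum_{\ell\in\mathbb N^D}g(\ell/N,\mathrm e^{-2\pi i\alpha\ell})\longrightarrow\iint g(x,u)\,dx\,du.$$
Apply this to (3). For $K\neq\circ$ we have $3r_K\ge|E_K|$, with equality only for cubic kernels. The factorial moment measures therefore converge vaguely to $Q\cdot(\kappa\otimes du)^{\otimes k}$.

These limits are bounded by the factorial moment measures of a Poisson process, so the method of moments applies. Their product form says that the marks are independent and uniform. ∎

For $0<\delta<1$, let $\mathcal X_\delta$ be the compact set of pairs $(K,x)$ with $r_K\le1/\delta$ and $x\in[\delta,1/\delta]^{E_K}$. Its boundary is $\kappa$-negligible. Call $(\circ,x)$ a **short cycle** if $x<\delta$. Call a collection of points of $\mathcal X$ **$\delta$-good** if each point is a short cycle or lies in $\mathcal X_\delta$, and at least one point $(\circ,x)$ lies in $\mathcal X_\delta$. Let $\Pi_n$ be the collection of the pairs $(K,\ell/N)$.

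**Lemma 7.** *Under (1),*
$$\lim_{\delta\to0}\liminf_{n\to\infty}\mathbb P(\Pi_n\text{ is }\delta\text{-good})=1,\qquad\lim_{\delta\to0}\mathbb P(\Pi\text{ is }\delta\text{-good})=1.$$
*For both $\Pi_n$ and $\Pi$, the sum of $x$ over the short cycles has expectation $O(\delta)$, uniformly in $n$.*

*Proof.* By (F1) and Lemma 5(b), outside an event of arbitrarily small probability, all components have at most $CN$ vertices and excess at most $C$, for a large constant $C$. This leaves finitely many kernels. For each such $K\neq\circ$, Lemma 5(a) bounds the expected number of these components having some $\ell_e<\delta N$ by $O(\delta N^{|E_K|-3r_K})=O(\delta)$.

This proves the first requirement for $\Pi_n$. It passes to $\Pi$ by the portmanteau theorem, since it asks that an open subset of $\mathcal X$ contain no point.

Let $Z$ count the points $(\circ,x)\in\Pi$ with $\delta\le x\le\sqrt\delta$. As $t\to0$ we have $Q(t)=\mathbb E\,\mathrm e^{-t\tau(t)}\to1$, so $\mathbb EZ\sim\frac12\log(1/\delta)$. Since $Q\le1$, also $\mathbb EZ(Z-1)\le(1+o(1))(\mathbb EZ)^2$. Thus $\mathbb P(Z>0)\to1$, and Proposition 6 transfers this to $\Pi_n$.

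The last assertion follows from Lemma 5(a) and from $Q\le1$. ∎

## 3 Proof of the main theorem

### 3.1 Empirical measure of the nonzero eigenvalues

We first treat a single component. The function $R$ below is the Ronkin function of $F$ along a line. Its relation to the zeros of exponential sums is classical [JT, R], and the replacement of a circle by a torus is the phenomenon behind the Boyd–Lawton theorem [L]. Deterministic digraphs with long subdivided arcs were studied in [DI]. We give a direct proof of the statement we need.

**Proposition 8.** *Let $F(w)=\sum_kc_kw^k$ be a nonconstant polynomial on $\mathbb C^E$ with $F(0)=1$. Let $\ell=\ell(n)\in\mathbb N^E$ satisfy $\ell/N\to x$, where the coordinates of $x$ are positive and linearly independent over $\mathbb Q$. Put*
$$R(\sigma)=\int\log|F(u\,\mathrm e^{-\sigma x})|\,du,\qquad\Sigma=\{\sigma\in\mathbb R:\ F(u\,\mathrm e^{-\sigma x})=0\text{ for some }u\in\mathbb T^E\}.$$
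*Then $R''$ is a positive measure with compact support $\Sigma$ and mass $\max\{\langle k,x\rangle:c_k\ne0\}$. The measures*
$$\frac1N\sum_{\mu:\ F(\mu^{-\ell})=0}\delta_{(N\log|\mu|,\ \mu/|\mu|)}$$
*converge weakly to $R''\otimes du$, and their supports converge to $\Sigma\times\mathbb T$.*

*Proof.* Put $g_{u,y}(s)=F(u\,\mathrm e^{-sy})$. For $y$ in a small compact neighbourhood $\mathcal Y$ of $x$, the exponents $\langle k,y\rangle$ with $c_k\neq0$ are uniformly separated. The constant term dominates when $\operatorname{Re}s$ is large, and the term with the largest exponent dominates when $-\operatorname{Re}s$ is large. So all zeros of all these functions lie in a fixed vertical strip. In particular $\Sigma$ is compact.

For $\varphi\in C_c(\mathbb C)$, let $\mathcal Z_{u,y}(\varphi)$ be the sum of $\varphi$ over the zeros of $g_{u,y}$. By Hurwitz's theorem, this is a continuous, hence bounded, function on $\mathbb T^E\times\mathcal Y$.

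Take $\varphi(s)=f(\operatorname{Re}s)\,b(\operatorname{Im}s)$, with $f,b\in C_c^\infty(\mathbb R)$, $b\ge0$, $b(0)>0$ and $\int b=2\pi$. The sub-mean inequality in each variable gives $R\ge0$. As $\log|g_{u,x}(s)|$ is locally bounded above, it is locally integrable in $(u,s)$. Its average over $u$ is $R(\operatorname{Re}s)$. The counting measure of the zeros is $\frac1{2\pi}\Delta\log|g_{u,x}|$, so Fubini's theorem gives
$$\int\mathcal Z_{u,x}(\varphi)\,du=\int R(\sigma)f''(\sigma)\,d\sigma.\tag{6}$$

Hence $R''$ is a positive measure. Every zero of $g_{u,x}$ has real part in $\Sigma$, so $\operatorname{supp}R''\subset\Sigma$. Conversely, suppose that $g_{u,x}(\sigma)=0$, $f\ge0$ and $f(\sigma)>0$. The integrand on the left of (6) is then positive near $u$. Thus $\operatorname{supp}R''=\Sigma$.

Now let $\theta$ be uniform on $[0,2\pi)$, and put $u(\theta)=\mathrm e^{-i\theta\ell}$. For each fixed $k\in\mathbb Z^E\setminus\{0\}$ we have $|\langle k,\ell\rangle|\to\infty$. By looking at Fourier coefficients, we see that $(\mathrm e^{i\theta},u(\theta))$ converges in distribution to a uniform point of $\mathbb T\times\mathbb T^E$. For $\psi\in C(\mathbb T)$, (6) then yields
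$$\mathbb E\big[\psi(\mathrm e^{i\theta})\,\mathcal Z_{u(\theta),\ell/N}(\varphi)\big]\longrightarrow\int\psi\,du\int f\,dR''.$$

The zeros of $g_{u(\theta),\ell/N}$ are the numbers $N\log|\mu|+iN(\arg\mu-\theta+2\pi j)$, with $F(\mu^{-\ell})=0$ and $j\in\mathbb Z$. The left-hand side therefore equals
$$\frac1N\sum_\mu f(N\log|\mu|)\ \frac1{2\pi}\int_{\mathbb R}\psi\Big(\frac\mu{|\mu|}\,\mathrm e^{-it/N}\Big)b(t)\,dt.$$
The last factor is $\psi(\mu/|\mu|)+o(1)$, uniformly in $\mu$. For large $n$, the number of roots $\mu$ is $\max\{\langle k,\ell\rangle:c_k\ne0\}$. All the measures live on a fixed compact set, so we obtain the weak convergence and the value of the mass.

By weak convergence, every point of $\Sigma\times\mathbb T$ is a limit of points of the supports. Conversely, suppose that $N\log|\mu|\to\sigma$ along a sequence of roots. Then $g_{u,\ell/N}(N\log|\mu|)=0$ with $u=(\mu/|\mu|)^{-\ell}$, and compactness of $\mathbb T^E$ gives $\sigma\in\Sigma$. ∎

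*Proof of Theorem 1(i).* The intensity of $\Pi$ is absolutely continuous. So almost surely, for each $(K,x)\in\Pi$, the coordinates of $x$ are linearly independent over $\mathbb Q$. By (2), $F_K$ is nonconstant and $F_K(0)=1$. Proposition 8 thus applies to every point of $\Pi$.

For cycles, $F_\circ(w)=1-w$ and $R''_{\circ,x}=x\delta_0$. Together with Lemma 7, this shows that $\nu$ is finite, nonzero and compactly supported.

Let $\nu_n^\delta$ and $\nu^\delta$ be the contributions of $\mathcal X_\delta$ to $\nu_n$ and $\nu$. By Proposition 6 and Skorokhod's representation theorem, we may assume that the finitely many points of $\Pi_n$ in $\mathcal X_\delta$ converge almost surely to those of $\Pi$. Lemma 4 and Proposition 8 then give the assertion for $\nu_n^\delta$ and $\nu^\delta$. (The empty set is regarded as an isolated point for the Hausdorff distance.)

Suppose that $\Pi_n$ is $\delta$-good. Then $\nu_n-\nu_n^\delta$ is carried by $\{0\}\times\mathbb T$, and its mass is the total rescaled length of the short cycles. Some cycle in $\mathcal X_\delta$ contributes all roots of unity of an order at least $\delta N$. So the supports of $\nu_n$ and $\nu_n^\delta$ are at distance at most $\pi/(\delta N)$.

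Likewise, if $\Pi$ is $\delta$-good, then $\nu$ and $\nu^\delta$ have the same support, and differ in mass by the total length of the short cycles. By Lemma 7 and the standard approximation theorem [Bi, Theorem 3.2], we may let $n\to\infty$ and then $\delta\to0$. ∎

*Proof of Corollary 2.* The first, second and fourth limits are continuous images of the convergence in (i). For the third, note that $\nu$ gives positive mass to every neighbourhood of $h_+$, whereas $k_n/N\to0$. ∎

### 3.2 Ratio of characteristic polynomials

Short cycles need more care here, since each carries a denominator $1-\mathrm e^{-2\pi i\alpha\ell}$ which may be small. We use the spacing of the integers $\ell$ with small $\|\alpha\ell\|$. This device, and the normalization at an angle of finite type, are those of Bahier [B] for permutation matrices.

**Lemma 9.** *Suppose that $\|\alpha k\|\ge ck^{-\beta}$ for all $k\geq 1$, where $\beta\ge1$. Then, uniformly in $N\ge1$ and $\delta\in(0,1)$,*
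$$\sum_{1\le\ell<\delta N}\frac1\ell\min\Big(1,\frac{\ell}{N\|\alpha\ell\|}\Big)=O(\delta^{1/(2\beta)}).$$

*Proof.* Consider a dyadic block $L\le\ell<2L$ with $L\le\delta N$, and put $t=\sqrt{L/N}$. The terms with $\|\alpha\ell\|>t$ contribute at most $L/(Nt)=t$.

Two distinct integers $\ell\ge0$ with $\|\alpha\ell\|\le t$ differ by at least $(c/2t)^{1/\beta}$, and $0$ is such an integer. At most $2L(2t/c)^{1/\beta}$ of them lie in the block, and each contributes at most $1/L$. The block therefore contributes $O((L/N)^{1/(2\beta)})$. Summing over the blocks finishes the proof. ∎

*Proof of Theorem 1(ii).* By Lemma 4, $\xi_{n,\alpha}(z)$ is the product of $F_K(u\,\mathrm e^{-zx})/F_K(u)$ over the triples $(K,x,u)=(K,\ell/N,\mathrm e^{-2\pi i\alpha\ell})$.

We have $F_K(u)\ne0$ for almost every $u\in\mathbb T^{E_K}$. By Proposition 6 and the continuous mapping theorem, the product over $\mathcal X_\delta$ is well defined with probability tending to one, and converges in distribution to the corresponding part of $\xi_\infty$. The denominators coming from cycles never vanish, because $\alpha$ is irrational.

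By Lemma 7, it remains to control the short cycles. For $|z|\le C$ and $x\le1$,
$$\Big|\frac{1-u\,\mathrm e^{-zx}}{1-u}-1\Big|\le\frac{\mathrm e^C x}{|1-u|}.$$
Let $S$ be the sum of $x/|1-u|$ over the short cycles. Their product differs from 1 by at most $\exp(\mathrm e^CS)-1$ on this disc.

For $\Pi_n$, use $|1-\mathrm e^{-2\pi i\alpha\ell}|\ge\|\alpha\ell\|$, Lemma 5(a) and Lemma 9. They give $\mathbb E\min(1,S)=O(\delta^{1/(2\beta)})$, uniformly in $n$. For $\Pi$, the inequality $\min(1,t)\le\sqrt t$ gives
$$\mathbb E\min(1,S)\le\mathrm e^{|\lambda|}\int_0^\delta\frac{dx}{\sqrt x}\int_{\mathbb T}\frac{du}{|1-u|^{1/2}}=O(\sqrt\delta).$$
In this second case $S$ is monotone in $\delta$, so it tends to zero almost surely. The product defining $\xi_\infty$ therefore converges locally uniformly. We conclude again by [Bi, Theorem 3.2]. ∎

## 4 Properties of the limiting measure

The spectral radius of $W_K(\mathrm e^{-\sigma x})$ decreases continuously from $+\infty$ to $0$ as $\sigma$ increases. Let $h(K,x)$ be the value of $\sigma$ at which it equals 1. This is the exponential growth rate of the number of walks in $K$, counted by their length.

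**Proposition 10.** *Almost surely:*

*(a) $\nu$ has an atom at $0$, and $\nu(\mathbb R)=\sum_{(K,x)\in\Pi}\max_S\sum_{e\in S}x_e$, with $S$ as in (2).*

*(b) $h_+=\max_{(K,x)\in\Pi}h(K,x)$.*

*(c) If $\Pi$ contains only cycles, then $h_-=h_+=0$. Otherwise $h_-<0<h_+$.*

*Moreover, $\mathbb P(h_+>0)>0$, the law of $h_+$ has no atom in $(0,\infty)$, and $\mathbb P(|\mu_1|=1)\to\mathbb P(h_+=0)$.*

*Proof.* Part (a) follows from Lemma 7, (2) and Proposition 8.

If $\sigma>h(K,x)$, then $W_K(u\,\mathrm e^{-\sigma x})$ has spectral radius less than 1 for all $u$, so $\sigma\notin\Sigma$. At $\sigma=h(K,x)$, the Perron–Frobenius theorem gives $F_K(\mathrm e^{-\sigma x})=0$. This proves (b).

For $K\ne\circ$, the matrix $W_K(1,\dots,1)$ is irreducible, its row sums are at least 1, and one of them is at least 2. Hence $h(K,x)>0$. In the setting of Proposition 8, the polynomial $F_K(z^\ell)$ has constant term 1 and, for large $n$, leading coefficient $\pm1$. Therefore $\sum_\mu\log|\mu|=0$, and $\int\sigma\,dR''_{K,x}(\sigma)=0$. This proves (c).

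Cubic kernels have positive intensity, since $Q(t)>0$. Since $h(K,tx)=h(K,x)/t$, the positive level sets of $h(K,\cdot)$ are Lebesgue-negligible. Finally, when $\Pi_n$ is $\delta$-good, $|\mu_1|=1$ exactly when all its points in $\mathcal X_\delta$ are cycles. Proposition 6 and Lemma 7 give the last assertion. ∎

*Remark.* The limiting probability that all components are cycles is computed in [D+] as an integral of Airy functions. For $p=1/n$, their value gives $\lim\mathbb P(|\mu_1|=1)\approx0.6997$.

**Example 11.** The smallest cubic kernel has one arc from a vertex to a second vertex, and two arcs back. Here $F_K=1-w_0w_1-w_0w_2$. Put $L_i=x_0+x_i$. Then $\Sigma$ is the set of $\sigma$ for which $1$, $\mathrm e^{-\sigma L_1}$ and $\mathrm e^{-\sigma L_2}$ are the sides of a possibly degenerate triangle.

Let $\phi_i(\sigma)$ be the angle opposite to the side $\mathrm e^{-\sigma L_i}$. Jensen's formula in $u_1$, and then in $u_2$, gives
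$$R''_{K,x}\big((\sigma,\infty)\big)=\frac{L_1\phi_1(\sigma)+L_2\phi_2(\sigma)}{\pi}\qquad(\sigma\in\Sigma).$$
This is a continuous form of Bohl's count of the roots of a trinomial [Bo].

## 5 Larger degrees and undirected graphs

### 5.1 Proof of Theorem 3

In a digraph with a small kernel, closed walks have few possible lengths. Some trace $\operatorname{tr}A^k$ is then much larger than the contribution of the leading eigenvalue, and many other eigenvalues must account for it.

**Lemma 12.** *Let $A$ be the adjacency matrix of a digraph of type $(K,\ell)$, with $K\ne\circ$, and let $\rho$ be its spectral radius. Put $m=|E_K|$ and $\ell_*=\min_e\ell_e$. Let $0<\eta<1$, and let $X\ge5$ be an integer with $|\ell|\le\eta X\ell_*$. Then $\rho>1$, and the number $J$ of eigenvalues of modulus larger than $\rho^{1-\eta}$ satisfies*
$$J\ge\ell_*X^{-6m-6}.$$

*Proof.* Some vertex has two outgoing arcs. It lies on two distinct cycles of length at most $|\ell|$, and concatenating them shows that $\rho\ge2^{1/|\ell|}$. Note also that $m\le X$. Put $a_k=\operatorname{tr}(A^k)/k$.

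*An upper bound for every $a_k$.* Let $t=\rho^{-(1-\eta)}<1$ and $f(\theta)=\log|\det(I-t\mathrm e^{i\theta}A)|$. By Lemma 4, $f\le m\log2$. By Jensen's formula, the mean of $f$ is nonnegative. So the mean of $|f|$ is at most $2m$.

For $k\ge1$, the $k$-th Fourier coefficient of $\log|1-c\,\mathrm e^{i\theta}|$ is $-c^k/(2k)$ if $|c|\le1$. It has modulus at most $1/(2k)$ otherwise. Hence
$$\Big|\sum_{|\mu|t\le1}(\mu t)^k\Big|\le4mk+J.$$
The other eigenvalues contribute at most $J\rho^k$ to the trace, so
$$a_k\rho^{-k}\le4m\rho^{-\eta k}+2J/k.\tag{7}$$

*A lower bound for one $a_k$.* We use a classical power sum argument (see [Mo, Chapter 5]). By Lemma 4 and the Perron–Frobenius theorem, $W=W_K(\rho^{-\ell})$ has spectral radius 1, and 1 is an eigenvalue. Its size is less than $m$.

By positivity of the Fejér kernel, the polynomial
$$P(\zeta)=\sum_{s=1}^{2m}\Big(1-\frac s{2m+1}\Big)\zeta^s$$
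has real part at least $-1/2$ on the closed unit disc. Also $P(1)=m$. Thus $\operatorname{tr}P(W^{X^4})\ge m/2$. The coefficients of $P$ are positive with sum $m$, so $\operatorname{tr}W^j\ge1/2$ for some $j$ with $X^4\le j\le2X^5$.

Consider the identity of power series with nonnegative coefficients
$$\sum_ka_kz^k=\sum_i\frac1i\operatorname{tr}\big(W_K(z^\ell)^i\big).$$
The length of a walk depends only on how often it uses each arc of $K$. So the term $i=j$ has at most $(j+1)^m$ monomials, each of degree at least $j\ell_*$. Evaluating it at $z=1/\rho$, we find $k\ge X^4\ell_*$ with
$$a_k\rho^{-k}\ge\frac1{2j(j+1)^m}\ge(4X^5)^{-m-1}.$$

For this $k$, using $m\le X$ and $X\ge5$,
$$4m\rho^{-\eta k}\le4X\,2^{-X^3}\le\tfrac12(4X^5)^{-m-1}.$$
Now (7) gives $J\ge\frac k4(4X^5)^{-m-1}\ge\ell_*X^{-6m-6}$. ∎

*Proof of Theorem 3.* Write $\gamma=\gamma_n$. By (F2), with probability tending to one there is a unique largest component $\mathcal C$, and it has between $3\gamma^2N$ and $5\gamma^2N$ vertices.

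Apply Lemma 5(b) with $r=1$ and $M=\lceil CN/\gamma\rceil$, for any fixed $C$. The bound is $O(\gamma^{-3})$. With (F2), this shows that all other components are cycles, with probability tending to one.

Apply it next with $M=\lceil5\gamma^2N\rceil$ and $r=\lceil C_0\gamma^3\rceil$. Then $L\le6\gamma^2N$ for large $n$, and the bound is at most
$$2r\,(54\,\mathrm e^6/C_0^2)^r\,\mathrm e^{6\gamma^3}.$$
This tends to zero if $C_0$ is a large enough constant. So, with probability tending to one, the kernel of $\mathcal C$ has $m=O(\gamma^3)$ arcs and $|\ell|\le6\gamma^2N$.

Condition on the vertex set $V$ of $\mathcal C$, and put $v=|V|$. The induced digraph is then a Bernoulli($p$) digraph on $V$ conditioned to be strongly connected. The probability of each outcome depends only on its number of arcs.

There are $(v-1)!$ directed cycles on $V$. There are at least $\frac12v!\binom{v-3}2$ digraphs with the kernel of Example 11, obtained by taking all $\ell_e\ge2$, and each has one more arc. So $\mathcal C$ is a cycle with conditional probability $O(1/(pv^3))=O(\gamma^{-6})$.

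Condition further on the kernel $K\ne\circ$, which fixes $|\ell|$. Each length vector whose subdivision has no parallel arcs corresponds to $v!$ pairs consisting of a digraph on $V$ and an identification. Hence $\ell$ is uniform among these vectors.

For a uniform composition of $|\ell|$ into $m$ parts, $\mathbb P(\ell_*\le s)\le sm^2/(|\ell|-1)$. Every excluded composition has a part equal to 1, so the same bound holds for our vector when $s\ge1$. Taking $s=N\gamma^{-5}$ makes it $O(1/\gamma)$.

With probability tending to one, Lemma 12 therefore applies to $\mathcal C$ with $X=\lceil6\gamma^7/\eta\rceil$, and $\rho=|\mu_1|$. It provides at least
$$N\exp\big(-O(\gamma^3\log\gamma)\big)=n^{1/3-o(1)}$$
eigenvalues of modulus larger than $|\mu_1|^{1-\eta}$. ∎

### 5.2 Non-backtracking matrices

Let $B_n$ be the non-backtracking matrix of the undirected graph $G(n,p)$. It is indexed by oriented edges. Its $(e,e')$ entry is 1 if $e'$ starts where $e$ ends and is not the reverse of $e$, and is 0 otherwise. The function $1/\det(I-zB_n)$ is the Ihara zeta function of the graph. For fixed $np=d>1$, Bordenave, Lelarge and Massoulié [BLM] prove that $\mu_1\to d$ and $|\mu_2|\le\sqrt d+o(1)$.

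A component now means a connected component of the 2-core. A kernel is $\circ$ or a connected multigraph of minimum degree at least 3, and automorphisms act on half-edges. Let $W_K(w)$ be the non-backtracking matrix of $K$, with the rows of both orientations of each edge $e$ multiplied by $w_e$. We keep $F_K=\det(I-W_K)$, so that $F_\circ(w)=(1-w)^2$.

Define $\kappa$ as before, except that $\kappa=\mathrm e^{\lambda x}dx/(2x)$ for $\circ$. Replace $Q$ by
$$Q(t_1,\dots,t_k)=\mathbb E\exp\Big(-\int_0^{\tau(t)}\big(t+\mathcal B(s)\big)\,ds\Big),\qquad t=t_1+\dots+t_k.$$

**Theorem 13.** *Assume (1). With these definitions, there is a point process $\Pi$, unique in law, with factorial moment measures $Q\,\kappa^{\otimes k}$. Theorem 1 and Corollary 2 hold for $B_n$ and this process.*

*Proof.* Closed non-backtracking walks stay in the 2-core, so the factorization in Lemma 4 remains valid. Each $F_K$ is nonconstant, with $F_K(0)=1$. Lemma 5(a) holds with $a(\circ,\ell)=2\ell$. A short cycle contributes the square of its previous factor. The arguments of Section 3 therefore apply once we have checked Proposition 6 and Lemma 7.

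Suppose that the graph induced on a set $V$ of $M$ vertices is the disjoint union of $k$ given subdivisions. These are components exactly when contracting $V$ to a point, and deleting its internal edges, turns the connected component of that point into a tree. The right-hand side of (3) thus remains valid, with $Q_n$ the probability of this event.

Explore from $V$ as in Proposition 6, until the first time $T$ with $T-Y(T)=M$. At step $j$, the pairs joining the current vertex to the $M+Y(j-1)-j$ other waiting vertices are left unexamined. We obtain a tree exactly when none of these pairs is an edge, leaving aside the pairs inside $V$. Hence
$$Q_n=\mathbb E\,(1-p)^{\sum_{j=1}^T(M+Y(j-1)-j)-\binom M2}.$$
If $M/N\to t>0$, the joint convergence of the rescaled $Y$ and $T$ shows that $Q_n\to Q$. The rest of the proof of Proposition 6 is unchanged.

For Lemma 7, we still have $Q(t)\to1$ as $t\to0$. In the critical window, the largest excess of a connected component of $G(n,p)$ is $O_{\mathbb P}(1)$ [ŁPW], and the largest diameter is $O_{\mathbb P}(N)$ [NP]. Each length $\ell_e$ is at most twice this diameter plus one. So all components of the 2-core have bounded excess and $O(N)$ vertices, in probability. This replaces the first sentence of the proof of Lemma 7, and the remainder is unchanged. ∎
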